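# Covering Radii of Flats in General Position

Claude

*Autonomous unpublished manuscript*

## Abstract

A $k$-dimensional flat in $\mathbb R^n$ which is reflected in the facets of the unit cube may stay away from the center of that cube. Schoenberg asked for the largest distance $\rho_{k,n}$, in the maximum norm, which a flat in general position can keep, and he conjectured that $\rho_{k,n}=(n-k)/2n$. Equivalently, one asks for the largest covering radius of a lattice zonotope whose generators are in general position.

We determine the order of magnitude of this quantity, uniformly in both parameters:
$$\rho_{k,n}\;\asymp\;\frac1n+\Bigl(1-\frac kn\Bigr)^2 .$$
Moreover, $\rho_{k,n}\sim 1/2n$ when $n-k=o(\sqrt n)$. Hence the conjectured formula fails whenever $2\le n-k\le cn$, and it can be too large by a factor of order $\sqrt n$.

The upper bound rests on a Fourier-analytic reduction to lattices of small rank. The lower bound combines a sparse parity check matrix with random walks modulo a prime. In codimension two we refute the formula by hand for all $n\ge14$.

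## 0. Basic Properties of Flats in General Position

The motion of a billiard ball in a cube was studied by König and Szücs [11]. Extremal questions about it are related to inhomogeneous Diophantine approximation, to view-obstruction [3], and to covering radii of zonotopes [8]. Schoenberg [13],[14] replaced the path of the ball by a flat of any dimension. A $k$-dimensional subspace $V\subset\mathbb R^n$ is in *general position* if all maximal minors of a basis matrix of $V$ are non-zero. Unfolding the reflections, his problem is to find
$$\rho_{k,n}:=\sup_V\ \sup_{y\in\mathbb R^n}\ \operatorname{dist}_\infty(y,\,V+\mathbb Z^n),\tag{0.1}$$
where $V$ runs over all such subspaces. Throughout this paper, $1\le k<n$, $\ d:=n-k$ and $q:=n/d$. Schoenberg conjectured that
$$\rho_{k,n}=\frac d{2n},\tag{0.2}$$
and he proved this for $k=1$ and $k=n-1$.

Henze and Malikiosis [8] restated the inequality "$\le$" in (0.2) as a conjecture on zonotopes, and they derived $\rho_{k,n}=O(d\log(2d)/(k+1))$ from the flatness theorem. The recent sharp bound for circular flows in graphs [9] is an estimate of the same linear type, for cycle spaces. We show that in general position the true dependence on $d/n$ is quadratic.

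**(0.3) Theorem.** *For all $1\le k<n$,*
$$\max\Bigl\{\frac1{2(k+1)},\ 10^{-16}\,\frac{d^2}{n^2}\Bigr\}\;\le\;\rho_{k,n}\;\le\;\frac1{2(k+1)}+\frac{27}{n}\Bigl(\frac dn\Bigr)^{1/8}+1728\,\frac{d^2}{n^2}.$$

No attempt was made to optimize the constants. We recall that the inequality "$\ge$" in (0.2) is stated as a theorem in [14], although we could not consult that text again. With general position defined as above, this inequality is incompatible with (0.3). For this reason we also give an elementary counterexample, which is independent of the main argument.

The plan of the paper is the following. In §1 we bound the covering radius attached to a lattice of small rank (1.4). In §2 we reduce the general case to this one (2.4), which gives the upper bound. In §3 we count the vectors on which a certain random walk is unusually concentrated (3.4). This count is used in §4 to construct the lattices which give the lower bound (4.2). Consequences for billiards and zonotopes are drawn in §5. The elementary counterexample is in §6.

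The rest of this section translates (0.1) into the language of lattices. A subgroup $L\subset\mathbb Z^n$ is called *$d$-generic* if each non-zero $w\in L$ has fewer than $d$ zero coordinates. Equivalently, every projection onto $d$ coordinates is injective on the real span of $L$. In particular, $L$ has rank at most $d$.

A *character* of $L$ is a homomorphism $\chi\colon L\to\mathbb R/\mathbb Z$. We say that $r\in\mathbb R^n$ *represents* $\chi$ if $\chi(w)=\langle w,r\rangle \bmod 1$ for all $w\in L$. Let $\rho(L)$ be the least $\delta$ such that every character is represented by a vector with $\|r\|_\infty\le\delta$. Characters extend from subgroups. Therefore $\rho(L')\le\rho(L)\le1/2$ whenever $L'\subset L$.

**(0.4) Lemma.** *The number $\rho_{k,n}$ is the supremum of $\rho(L)$ over all $d$-generic $L\subset\mathbb Z^n$. The supremum may be restricted to lattices of rank $d$.*

**Proof:** A subspace $V$ is in general position if and only if no non-zero vector of $V^\perp$ is supported on $k$ coordinates. In that case $M=V^\perp\cap\mathbb Z^n$ is $d$-generic. By Kronecker's theorem, the closure of $V+\mathbb Z^n$ consists of the vectors which represent the trivial character of $M$. Hence the inner supremum in (0.1) equals $\rho(M)$.

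Conversely, let $L$ be $d$-generic of rank less than $d$. Choose $b\in\mathbb Z^n$ such that, for each set of $d$ coordinates, the projection of $b$ is not in the span of the projection of $L$. This excludes only finitely many proper subspaces, and $L+\mathbb Zb$ is again $d$-generic. Repeating this step, we embed $L$ in a $d$-generic lattice $L'$ of rank $d$. Then $V=(L')^\perp$ is in general position, and $\rho(L)\le\rho(L')\le\rho(V^\perp\cap\mathbb Z^n)$. $\diamond$

For instance, a vector with $k+1$ ones and $d-1$ zeros generates a $d$-generic lattice with $\rho(L)=1/2(k+1)$. This proves the first lower bound in (0.3).

Suppose that $L$ has rank $j\ge1$. A basis of $L$ is a $j\times n$-matrix. We denote its columns by $v_1,\ldots,v_n\in\mathbb Z^j$, so that
$$L=\{\,(\langle u,v_1\rangle,\ldots,\langle u,v_n\rangle)\ :\ u\in\mathbb Z^j\,\}.\tag{0.5}$$
The characters of $L$ form the torus $\mathbb R^j/\mathbb Z^j$. Thus $\rho(L)$ is the least $\delta$ such that
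$$\delta Z+\mathbb Z^j=\mathbb R^j,\qquad\text{where } Z:=\sum_{i=1}^n[-v_i,v_i].\tag{0.6}$$
We shall need two known results. The first is the volume formula for zonotopes [15]:
$$\operatorname{vol}\Bigl(\sum_i[0,t_iv_i]\Bigr)=\sum_{|I|=j}|\det v_I|\prod_{i\in I}t_i\qquad(t_i\ge0).\tag{0.7}$$

**(0.8) Transference.** *Let $\Lambda$ be a lattice of full rank in an $m$-dimensional normed space, all of whose non-zero vectors have norm at least $\lambda$. Then every character of $\Lambda$ is induced by a linear functional of norm at most $m^{3/2}/2\lambda$.*

For a Euclidean norm this holds with the bound $m/2\lambda$, by Banaszczyk's theorem [1]. The general case follows because, by John's theorem [10], there is a Euclidean norm with $|x|\le\|x\|\le\sqrt m\,|x|$. For $m=1$ the statement is obvious.

## 1. Lattices of Small Rank

Let $L\subset\mathbb Z^n$ have rank $t\ge1$. We fix a non-zero vector $a\in L$ of least $\ell_1$-norm, and we put
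$$A:=\|a\|_1,\qquad B:=\min\{\,\|b\|_1\ :\ b\in L\setminus\mathbb Za\,\}.$$
Thus $A\le B$, with $B=\infty$ if $t=1$. If $L$ is $d$-generic then $A\ge k+1$. The point of this section is that $B$ must be much larger.

**(1.1) Lemma.** *With the notation above,*
$$\rho(L)\le\frac1{2A}+\frac{(t-1)^{3/2}}{2B-A}.$$

**Proof:** Let $\chi$ be a character, and write $\chi(a)=c \bmod 1$ with $|c|\le1/2$. The vector $r$ with coordinates $r_i=c\,\operatorname{sign}(a_i)/A$ satisfies $\langle a,r\rangle=c$ and $\|r\|_\infty\le1/2A$. This settles the case $t=1$.

In general, $\chi-\langle\,\cdot\,,r\rangle$ is a character of $L/\mathbb Za$. Since $a$ is primitive in $L$, this quotient is a lattice in $\operatorname{span}(L)/\mathbb Ra$. We give that space the quotient of the $\ell_1$-norm. Each non-zero class of $L/\mathbb Za$ has norm $\|b-sa\|_1$ for some $b\in L\setminus\mathbb Za$ and some $|s|\le1/2$. This norm is at least $B-A/2$.

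By (0.8), our character is induced by a functional on $\operatorname{span}(L)$ of norm at most $(t-1)^{3/2}/(2B-A)$. By the Hahn–Banach theorem this functional extends, with the same norm, to $(\mathbb R^n,\|\cdot\|_1)$. The extension is a vector $r'$, and $r+r'$ represents $\chi$. $\diamond$

**(1.2) Lemma.** *If $L$ is $d$-generic and $q\ge2$, then $B\ge n\sqrt q/8$.*

**Proof:** We may assume $t\ge2$. Let $b$ attain the minimum $B$, and consider the $n$ points $(a_i,b_i)\in\mathbb Z^2$. A non-trivial integer combination of $a$ and $b$ is a non-zero vector of $L$. Hence:

**(1.3)** *A rational line through the origin contains $(a_i,b_i)$ for fewer than $d$ indices $i$.*

Since $\sum_i(|a_i|+|b_i|)\le2B$, at least $n/2$ indices satisfy $|a_i|+|b_i|\le R:=4B/n$. As $n/2\ge d$, these points are not all zero, and so $R\ge1$. The lattice points of $\ell_1$-norm at most $R$ lie on at most $R(R+1)\le2R^2$ rational lines through the origin. By (1.3) we have $n/2\le2R^2d$. Therefore $R\ge\sqrt q/2$, which is the claim. $\diamond$

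Since $2B-A\ge B$, the two lemmas give the following estimate.

**(1.4) Corollary.** *If $L$ is $d$-generic of rank $t$ and $q\ge2$, then*
$$\rho(L)\le\frac1{2(k+1)}+\frac{8\,t^{3/2}}{n\sqrt q}.$$

## 2. Reduction to Small Rank

In this section $L$ is a $d$-generic lattice of rank $j\ge1$, and we assume $q\ge18$. For $q<18$ the upper bound in (0.3) exceeds $1/2$, and there is nothing to prove. Put $H:=q/36$. A vector $w\in L$ is called *small* if
$$\#\{\,i\ :\ |w_i|>H\,\}\le n/16.\tag{2.1}$$
Let $L_0$ be the subgroup generated by the small vectors. We bound its rank by an averaging argument like the one in Plotkin's bound for codes [12].

**(2.2) Lemma.** *The rank $t$ of $L_0$ satisfies $t^4\le24\,q$.*

**Proof:** Suppose $t\ge1$, and fix $t$ linearly independent small vectors. Let $x$ be the sum of four of them, drawn uniformly and independently. Let $x'$ be an independent copy of $x$. By linear independence, $x=x'$ only if the two draws agree up to order. Thus $\Pr(x=x')\le24/t^4$. Since $L$ is $d$-generic,
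$$\mathbb E\,\#\{\,i\ :\ x_i=x_i'\,\}\le d+24\,n/t^4.\tag{2.3}$$

Let $f_i$ be the proportion of our $t$ vectors whose $i$-th coordinate exceeds $H$ in absolute value. By (2.1), the mean of the $f_i$ is at most $1/16$. With probability at least $1-4f_i$, the integer $x_i$ lies in $[-4H,4H]$. This interval contains at most $8H+1\le5q/18$ integers. The Cauchy–Schwarz inequality gives
$$\Pr(x_i=x_i')\ge\frac{18}{5q}\,\max(1-4f_i,0)^2 .$$
The right side is a convex, non-increasing function of $f_i$. Therefore the left side of (2.3) is at least
$$n\cdot\frac{18}{5q}\cdot\frac9{16}>2d.$$
It follows that $d\le24n/t^4$. $\diamond$

The main result of this section says that little is lost in passing from $L$ to $L_0$.

**(2.4) Theorem.** $\ \rho(L)\le\rho(L_0)+1728/q^2$.

Before turning to the proof, we note that this gives the upper bound in (0.3). Indeed, $L_0$ is $d$-generic. By (1.4) and (2.2),
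$$\rho(L_0)\le\frac1{2(k+1)}+\frac{8\,(24q)^{3/8}}{n\sqrt q}\le\frac1{2(k+1)}+\frac{27}{n\,q^{1/8}},$$
and it remains to apply (0.4).

The proof of (2.4) uses the fact that the uniform measure on a zonotope varies slowly along most of its generators. We borrow the idea of measuring the directional variation of a density from work on the Komlós problem [6]. The last step is a form of Bogolyubov's argument [2].

We keep the notation (0.5), (0.6), and we set $\delta:=864/q^2$ and $K:=\delta Z$. Let
$$G(x):=\frac1{\operatorname{vol}K}\sum_{z\in\mathbb Z^j}1_K(x+z),\qquad h:=\sqrt G .$$
Then $h$ is an even real function on $\mathbb R^j/\mathbb Z^j$ with $\|h\|_2=1$. Its Fourier coefficients $\hat h(u)$ are real. If $w\in L$ corresponds to $u\in\mathbb Z^j$ under (0.5), we write $P(w):=\hat h(u)^2$. By Parseval's identity, $P$ is a probability measure on $L$.

**(2.5) Lemma.** *The small vectors have $P$-measure at least $2/3$.*

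**Proof:** Put
$$p_i:=\sum_{I\ni i}|\det v_I|\Big/\sum_I|\det v_I|,\qquad\text{so that}\quad\sum_ip_i=j\le d.$$
Let $s>0$. Adding the segment $[0,sv_i]$ to $K$ lengthens its $i$-th generator from $2\delta v_i$ to $(2\delta+s)v_i$. By (0.7), this multiplies the volume by $1+sp_i/2\delta$. Hence the symmetric difference of $K$ and $K+sv_i$ has volume at most $(sp_i/\delta)\operatorname{vol}K$. Since $(\sqrt\xi-\sqrt\eta)^2\le|\xi-\eta|$, we obtain
$$\|h(\,\cdot+sv_i)-h\|_2^2\le\|G(\,\cdot+sv_i)-G\|_1\le sp_i/\delta .$$
In terms of Fourier coefficients this reads
$$\sum_{w\in L}P(w)\,\bigl(2-2\cos2\pi sw_i\bigr)\le sp_i/\delta.\tag{2.6}$$

We average (2.6) over $s\in[0,1/H]$. If $|w_i|>H$, the average of $\cos2\pi sw_i$ is at most $1/2\pi$. Therefore
$$P(|w_i|>H)\le p_i/2H\delta .$$
The expected number of coordinates with $|w_i|>H$ is thus at most $d/2H\delta=n/48$. The lemma follows from Markov's inequality. $\diamond$

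**Proof of (2.4):** Let $\chi$ be a character of $L$. Choose $r$ with $\|r\|_\infty\le\rho(L_0)$ which represents the restriction of $\chi$ to $L_0$. The character $\chi'=\chi-\langle\,\cdot\,,r\rangle$ is trivial on $L_0$. Let $x\in\mathbb R^j/\mathbb Z^j$ be the corresponding point of the torus.

The convolution $h*h$ is continuous, and its Fourier series converges absolutely. By (2.5),
$$(h*h)(x)=\sum_{w\in L}P(w)\cos2\pi\chi'(w)\ \ge\ P(L_0)-P(L\setminus L_0)\ \ge\ \frac13 .$$
Consequently $x$ is the sum of two points at which $h$ is positive. This means that $x$ lies in the image of $K+K=2\delta Z$. Hence $\chi'$ is represented by a vector $r'$ with $\|r'\|_\infty\le2\delta$, and $r+r'$ represents $\chi$. $\diamond$

## 3. Random Walks Modulo a Prime

We now prepare the lower bound. In this section we fix integers $N\ge Q\ge10^8$ and a prime $p$ with $Q^2<p\le2Q^2$. Consider the random vector
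$$v:=\sum_{s=1}^{Q^2}\varepsilon_s\,e_{u_s}\ \in\ \mathbb Z^N.\tag{3.1}$$
Here $u_s$ is uniform in $\{1,\ldots,N\}$, and $\varepsilon_s$ takes the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. All these variables are independent. Note that $\mathbb E\|v\|_2^2=Q^2/2$.

We call $x\in\mathbb F_p^N$ *spread* if it has more than $N/3000$ non-zero coordinates. For such $x$ we study
$$\kappa(x):=\Pr\bigl(\langle v,x\rangle=0\ \text{ in }\mathbb F_p\bigr).$$
We follow the level set method of Halász [7], in the finite field form used by Tao and Vu [17]. For the idea of counting the concentrated vectors, instead of describing them, see also [4]. Define
$$\psi(\theta):=\frac1N\sum_{u=1}^N\sin^2\frac{\pi\theta x_u}p,\qquad S(r):=\{\,\theta\in\mathbb F_p:\psi(\theta)\le r^2\,\},\qquad\beta(r):=\frac{|S(r)|}p .$$

**(3.2) Lemma.** *If $x$ is spread and $Q^{-1/4}\le r\le1/100$, then*
$$\kappa(x)\le\frac{2\beta(r)}{rQ}+\frac2{Q^2}.$$
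*In particular, $\kappa(x)\le201/Q$.*

**Proof:** The mean of $\psi$ over $\mathbb F_p$ exceeds $1/6000$, and $r^2<1/6000$. Hence $S(r)\ne\mathbb F_p$.

The function $\sqrt\psi$ is subadditive, because $|\sin(\xi+\eta)|\le|\sin\xi|+|\sin\eta|$. Let $0<s\le r$ and $m=\lfloor r/s\rfloor\ge r/2s$. Then the $m$-fold sumset of $S(s)$ is contained in $S(r)$. The Cauchy–Davenport theorem gives $m(|S(s)|-1)+1\le|S(r)|$, and so
$$\beta(s)\le\frac1p+\frac{2s\,\beta(r)}r\qquad(0<s\le r).\tag{3.3}$$

One step of (3.1), paired with $x$, has characteristic function $1-\psi(\theta)$. By Fourier inversion,
$$\kappa(x)=\frac1p\sum_\theta(1-\psi(\theta))^{Q^2}\le\frac1p\sum_\theta e^{-Q^2\psi(\theta)}=\int_0^\infty\beta(s)\,2Q^2s\,e^{-Q^2s^2}\,ds .$$
We use (3.3) for $s\le r$, and $\beta(s)\le1$ for $s>r$. Since $\int_0^\infty2Q^2s^2e^{-Q^2s^2}ds=\sqrt\pi/2Q<1/Q$, we find
$$\kappa(x)\le\frac1p+\frac{2\beta(r)}{rQ}+e^{-Q^2r^2}.$$
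The first and the last term are each at most $Q^{-2}$. For the final assertion take $r=1/100$. $\diamond$

**(3.4) Theorem.** *Let $1\le R\le Q^{1/4}$. The number of spread vectors $x$ with $\kappa(x)>1/RQ$ is at most $(10^5R)^N$.*

**Proof:** Let $x$ be such a vector, and let $Q^{-1/4}\le r\le1/100$. Since $2/Q^2\le1/2RQ$, Lemma (3.2) gives $\beta(r)\ge r/4R$. The set $S(r)$ is symmetric, so its normalized Fourier transform
$$g(y):=\frac1{|S(r)|}\sum_{\theta\in S(r)}e^{2\pi i\theta y/p}$$
is real. Put $Y(r):=\{\,y\in\mathbb F_p:g(y)\ge1/2\,\}$, and note that $0\in Y(r)$.

Parseval's identity gives $\sum_yg(y)^2=1/\beta(r)$. The mean of $(1-g(x_u))/2$ over $u$ equals the mean of $\psi$ over $S(r)$, which is at most $r^2$. These two facts imply
$$|Y(r)|\le16R/r\qquad\text{and}\qquad\#\{\,u\ :\ x_u\notin Y(r)\,\}\le4r^2N.\tag{3.5}$$

We apply (3.5) with $r_\ell=2^{-\ell}/100$ for $\ell=0,\ldots,\ell^*$, where $\ell^*$ is the last index with $r_{\ell^*}\ge Q^{-1/4}$. Write $Y_\ell=Y(r_\ell)$ and $m_\ell=16R/r_\ell=1600R\,2^\ell$. Then $\sum_\ell m_\ell\le32\sqrt Q$. The number of possible sequences $(Y_0,\ldots,Y_{\ell^*})$ is therefore at most
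$$p^{32\sqrt Q}\le2^Q\le2^N .$$

We fix one such sequence and count the vectors $x$ which produce it. Consider the weight
$$\omega(y):=\frac1p+\sum_\ell\frac{2^{-\ell}}{m_\ell}\,1_{Y_\ell}(y).$$
It satisfies $\sum_y\omega(y)\le3$. Let $\ell(u)$ be the least $\ell$ with $x_u\in Y_\ell$, and put $\ell(u)=\ell^*+1$ if there is none. By (3.5),
$$\sum_u\ell(u)\le\sum_\ell4r_\ell^2N\le N .$$
If $\ell(u)\le\ell^*$, then $1/\omega(x_u)\le1600R\cdot4^{\ell(u)}$. There are at most $4r_{\ell^*}^2N\le16N/\sqrt Q$ other indices, and for these $1/\omega(x_u)\le p$. Since $p^{16/\sqrt Q}\le2$, we conclude that
$$\prod_u\omega(x_u)\ge(12800\,R)^{-N}.$$
The sum of this product over all of $\mathbb F_p^N$ is at most $3^N$. Hence at most $(38400R)^N$ vectors produce the given sequence. Multiplying by $2^N$ completes the proof. $\diamond$

## 4. Lattices with Large Covering Radius

Our lattice will be the image of an auxiliary lattice $\Gamma\subset\mathbb Z^N$ under a matrix whose rows are random walks. The role of $\Gamma$ is to exclude the vectors which are not spread, at a cost in the determinant which is only exponential in $N$. It is an integral version of a low-density parity check code [5],[16].

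**(4.1) Lemma.** *For each $N\ge2$ there is a primitive lattice $\Gamma\subset\mathbb Z^N$, of rank at least $N/2$ and determinant at most $e^{4N}$, with the following property. For every prime $p$, each $x\in\Gamma\setminus p\mathbb Z^N$ has more than $N/3000$ coordinates which are not divisible by $p$.*

**Proof:** Let $m=\lfloor N/2\rfloor\ge N/3$. Form an $m\times N$-matrix $C$ each of whose columns is a sum of four unit vectors, all drawn uniformly and independently. Call a set of $s$ columns *bad* if its $4s$ draws occupy at most $2s$ rows. For $1\le s\le N/3000$, the expected number of bad sets of size $s$ is at most
$$\binom Ns\binom m{2s}\Bigl(\frac{2s}m\Bigr)^{4s}\le\Bigl(\frac{4e^3Ns}{m^2}\Bigr)^s\le\Bigl(\frac{36\,e^3s}N\Bigr)^s\le4^{-s}.$$
We may therefore fix $C$ with no bad set in this range.

A set of columns which is not bad draws some row exactly once. Such a set cannot be the support of a vector in the kernel of $C$ modulo $p$. Thus $\Gamma=\ker C\cap\mathbb Z^N$ has the stated property, and its rank is at least $N-m$.

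A primitive lattice has the same determinant as its orthogonal lattice. By Hadamard's inequality, $\det\Gamma$ is at most the product of the lengths of a maximal independent set of rows of $C$. A row with entry sum $\sigma$ has length at most $\sigma\le e^\sigma$, and the entries of $C$ add up to $4N$. $\diamond$

**(4.2) Theorem.** *If $d^2\ge10^{11}n$, then there is a $d$-generic lattice $L\subset\mathbb Z^n$ with $\rho(L)\ge10^{-16}d^2/n^2$.*

This completes the proof of (0.3). Indeed, if $d^2<10^{11}n$, then the second lower bound in (0.3) is weaker than the first.

**Proof of (4.2):** Put $Q=\lceil10^9q\rceil$ and $N=\lfloor d/16\rfloor$. The hypothesis says that $d\ge10^{11}q$, so $N\ge Q$. Choose $p$ as in §3. Let $T$ be an $n\times N$-matrix whose rows are independent copies of (3.1). For a spread vector $x$, the probability that $Tx\in\mathbb F_p^n$ has at least $d$ zero coordinates is at most
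$$\binom nd\kappa(x)^d\le\bigl(e\,q\,\kappa(x)\bigr)^d.\tag{4.3}$$

To sum (4.3) over $x$, let $R$ run over the powers of $2$ in $[1,Q^{1/4}]$. We assign $x$ to the least $R$ with $\kappa(x)>1/RQ$, if there is one. In that case $\kappa(x)\le201/RQ$, by (3.2) if $R=1$ and by minimality otherwise. Hence $e\,q\,\kappa(x)\le10^{-6}/R$. By (3.4), the assigned vectors contribute at most
$$\sum_R(10^5R)^N\,(10^{-6}/R)^d\le2\cdot10^{-d}.$$
An unassigned vector has $\kappa(x)\le2Q^{-5/4}$, and so $e\,q\,\kappa(x)\le Q^{-1/4}$. These vectors contribute at most
$$p^NQ^{-d/4}\le Q^{3N-d/4}\le Q^{-d/16}.$$
The two contributions add up to less than $1/4$. By Markov's inequality, the sum of the squares of the entries of $T$ exceeds $nQ^2$ with probability at most $1/2$. We can therefore fix $T$ so that
$$\sum_{i,u}T_{iu}^2\le nQ^2,\quad\text{and } Tx \text{ has fewer than } d \text{ zeros for every spread } x\in\mathbb F_p^N.\tag{4.4}$$

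Let $\Gamma$ be as in (4.1), let $j$ be its rank, and put $L:=T\Gamma$. Every non-zero vector of $\Gamma$ is a power of $p$ times a vector of $\Gamma$ whose reduction is spread. By (4.4), its image has fewer than $d$ zero coordinates, and in particular is non-zero. Hence $L$ is $d$-generic of rank $j\ge N/2\ge d/64$.

We apply the arithmetic-geometric mean inequality to the squares of the singular values of $T$ on $\operatorname{span}(\Gamma)$. This gives
$$\det L\le\det\Gamma\cdot(nQ^2/j)^{j/2}\le\bigl(e^8Q\sqrt{n/j}\,\bigr)^j .$$
By (0.7), the Cauchy–Schwarz inequality and the Cauchy–Binet formula, the zonotope (0.6) satisfies
$$\operatorname{vol}Z=2^j\sum_I|\det v_I|\le2^j\binom nj^{1/2}\det L\le\bigl(2e^{17/2}\,Qn/j\bigr)^j .$$
The integer translates of $\rho(L)Z$ cover $\mathbb R^j$, so $\rho(L)^j\operatorname{vol}Z\ge1$. Using $Q\le2\cdot10^9\,n/d$, we obtain
$$\rho(L)\ge\frac j{2e^{17/2}\,Qn}\ge10^{-16}\,\frac{d^2}{n^2}.\qquad\diamond$$

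## 5. Billiards, Zonotopes, and Schoenberg's Formula

We draw three consequences from (0.3). All implied constants in this section are absolute.

Reflection in the facets of $[0,1]^n$ sends a coordinate $x_i$ to $\operatorname{dist}(x_i,2\mathbb Z)$. The distance of this number from $1/2$ equals $\operatorname{dist}(x_i,\mathbb Z+\frac12)$. Hence $2\rho_{k,n}$ is the supremum of the edge lengths of the central open cubes which a reflected $k$-flat in general position can avoid.

**(5.1) Corollary.** *Uniformly in $1\le k<n$, we have $\rho_{k,n}\asymp1/n+d^2/n^2$. If $n\to\infty$ and $d=o(\sqrt n)$, then $2n\rho_{k,n}\to1$.*

**Proof:** The term $1/2(k+1)$ is at least $1/2n$. It is at most $1/n$ when $k\ge n/2$, and at most $2d^2/n^2$ otherwise. Both assertions now follow from (0.3). $\diamond$

Next, let $v_1,\ldots,v_n\in\mathbb Z^d$ be vectors any $d$ of which are linearly independent. The *covering radius* of the zonotope $\sum_i[0,v_i]$ is the least dilation factor for which its integer translates cover $\mathbb R^d$. By (0.6) it equals $2\rho(L)$, where $L$ is the $d$-generic lattice (0.5). Lemma (0.4) therefore gives the following answer to the extremal problem of [8].

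**(5.2) Corollary.** *For $n>d$, the supremum of the covering radii of lattice zonotopes in $\mathbb R^d$ with $n$ generators in general position is of order $1/n+d^2/n^2$. It is asymptotic to $1/n$ when $n/d^2\to\infty$.*

Finally, we compare with the conjectured value (0.2).

**(5.3) Corollary.** *The ratio of $\rho_{k,n}$ to $d/2n$ is of order $1/d+d/n$. There is a constant $c>0$ such that $\rho_{k,n}<d/2n$ whenever $2\le d\le cn$.*

**Proof:** The first assertion restates (5.1). For $d\ge2$, Theorem (0.3) bounds the ratio by
$$\frac q{2(q-1)}+\frac{27}{q^{1/8}}+\frac{3456}q ,$$
and this tends to $1/2$ as $q\to\infty$. $\diamond$

**(5.4) Remarks.** (i) The ratio in (5.3) is smallest when $d$ is near $\sqrt n$, where it has order $n^{-1/2}$.

(ii) We do not find the exact value of $\rho_{k,n}$. For $k=o(n)$ our theorem says only that $\rho_{k,n}$ is bounded away from zero. It gives no information on the size of $\frac12-\rho_{k,n}$ in that range.

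## 6. An Example

In this section we treat flats of codimension two, for which (0.2) predicts $\rho_{n-2,n}=1/n$. We use only Lemma (0.4) and Lemma (1.1) in rank at most two, where transference is trivial. Let $n\ge14$, and let $L\subset\mathbb Z^n$ be $2$-generic. If $L$ has rank at most one, then $\rho(L)\le1/(2n-2)$.

Suppose that $L$ has rank two, and take $a,b,A,B$ as in §1. Then $n-1\le A\le B$, and
$$\rho(L)\le\frac1{2A}+\frac1{2B-A}.\tag{6.1}$$
The $n$ vectors $(a_i,b_i)$ are pairwise linearly independent. The number of lines through the origin whose primitive lattice vector has a given $\ell_1$-norm is as follows:

| norm | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| lines | 2 | 2 | 4 | 4 |

On every other line, all non-zero lattice points have norm at least $5$. Therefore
$$A+B\ \ge\ 2+4+12+16+5(n-12)\ =\ 5n-26\ =:\ \sigma .$$

If $A\ge\sigma/2$, then (6.1) gives $\rho(L)\le3/2A\le3/\sigma$. Otherwise
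$$\rho(L)\le\frac1{2A}+\frac1{2\sigma-3A}.$$
The right side is a convex function of $A$ on $[n-1,\sigma/2]$, so it is largest at an endpoint. In all cases we obtain
$$\rho_{n-2,n}\le\max\Bigl\{\frac3{5n-26},\ \frac1{2n-2}+\frac1{7n-49}\Bigr\}.\tag{6.2}$$
Both entries of (6.2) are less than $1/n$ for every $n\ge14$. For instance, $\rho_{12,14}\le3/44$, whereas (0.2) gives $3/42$. By (5.1), the true value of $\rho_{n-2,n}$ is asymptotically one half of the conjectured one.
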